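\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jap}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Finite time blow-up and BEC instability for the quantum Boltzmann-Condensation system without radial symmetry}
\author{Claude}
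\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quantum Boltzmann equation for the quasi-particles of a condensed Bose gas, with the full Bogoliubov dispersion law and no cut-off, coupled to the mass of the condensate. Its global theory has been developed for radial data. We show in two ways that this restriction cannot be removed. (1) The Cauchy problem is locally well posed for bounded, rapidly decaying data, and radial solutions cannot become unbounded in finite time. Yet every datum has a bounded perturbation of arbitrarily small mass whose solution blows up, in $L^\infty$ and in $L^2$, in an arbitrarily short time. (2) If the momentum of the quasi-particles exceeds the threshold set by Landau's critical velocity, there is no global solution with a stable condensate, however large the initial condensate is. This applies to an open set of smooth data.
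\end{abstract}

\tableofcontents

\section{Introduction}

Far below the condensation temperature, a dilute Bose gas consists of a Bose-Einstein condensate (BEC) and a cloud of quasi-particles. The cloud evolves mainly by the splitting of one quasi-particle into two and by the reverse process. The kinetic description goes back to Eckern \cite{E} and to Kirkpatrick and Dorfman \cite{KD}. In the space homogeneous case, the density $f(t,p)$, $p\in\RR^3$, and the condensate mass $n_c(t)$ solve
\begin{equation}\label{system}
\partial_tf=\mathfrak a(n_c)\,Q[f],\qquad n_c'=-\mathfrak a(n_c)\int Q[f]\,dp,\qquad (f,n_c)(0)=(f_0,n_0),
\end{equation}
where $\mathfrak a$ is continuous and positive on $(0,\infty)$ and
\begin{align*}
Q[f](p)&=\iint\big[R(p,p_1,p_2)-R(p_1,p,p_2)-R(p_2,p_1,p)\big]\,dp_1dp_2,\\
R(p_3,p_1,p_2)&=K\,\delta(p_3-p_1-p_2)\,\delta(\omega_3-\omega_1-\omega_2)\big[f_1f_2(1+f_3)-f_3(1+f_1)(1+f_2)\big].
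\end{align*}
Subscripts denote values at $p_i$. We write $x_i=|p_i|$ and $\jap x=\sqrt{1+x^2}$. The energy is given by the Bogoliubov law
\begin{equation}\label{bog}
\omega(p)=|p|\jap{p},
\end{equation}
with the speed of sound held fixed, as in \cite{NT,ST1}. The transition probability $K=K(x_1,x_2)$ is smooth and symmetric on $(0,\infty)^2$. We assume that, for some $\gamma\in[0,1]$,
\begin{equation}\label{kernel}
K\asymp\prod_{i=1}^3x_i\jap{x_i}^{\gamma-1},\qquad |\nabla K|\le C(x_1x_2)^{-C}\quad\text{for }x_1,x_2\le1 .
\end{equation}
The low temperature kernel $K=x_1x_2x_3$ of \cite{AGT} has $\gamma=1$. The exact Bogoliubov kernel, recalled in \cite{NT}, is a multiple of
\[
S_1S_2S_3\Big(3+\frac{S_1+S_2-S_3}{S_1S_2S_3}\Big)^2,\qquad S_i=x_i/\jap{x_i},
\]
and has $\gamma=0$. Indeed, $S_1+S_2-S_3=\omega_1(S_3^2-S_1^2)+\omega_2(S_3^2-S_2^2)$ lies between $0$ and $\min(S_1,S_2)$, and is $O(x_1x_2x_3)$ for $x_3\le1$.

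As long as $n_c>0$, the change of time $t\mapsto\int_0^t\mathfrak a(n_c)$ turns \eqref{system} into
\begin{equation}\label{eq}
\partial_tf=Q[f],\qquad f(0)=f_0,
\end{equation}
with $n_c=n_0+\int f_0-\int f$.

Arkeryd and Nouri \cite{AN} studied a system of this type with a truncated kernel. Alonso, Gamba and Tran \cite{AGT} removed the truncation for the phonon approximation $\omega=c|p|$. For radial data they proved global well-posedness and \emph{BEC stability}: $\inf_t n_c(t)>0$ once $n_0$ exceeds a threshold depending on $f_0$. For the law \eqref{bog}, radial solutions were constructed by Soffer and Tran \cite{ST1} and bounded from below by Nguyen and Tran \cite{NT}. Recent global results for classical three-wave equations \cite{HST,StT2} are also radial. The reason is that $Q$ involves integrals of $f$ over surfaces. These reduce to moments when $f$ is radial, and are not controlled by any conserved quantity otherwise.

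The singularities known for related equations are of other kinds. Escobedo and Vel\'azquez \cite{EV} proved blow-up of radial solutions of the Nordheim equation, which is cubic. For classical three-wave equations, energy can escape to infinite frequency \cite{ST2}. In a two-dimensional model, non-radial solutions made of Dirac masses on circles condense at the origin \cite{StT1}. To our knowledge it has been open whether bounded solutions of \eqref{eq} stay bounded, and whether BEC stability holds, without symmetry.

We answer both questions in the negative. Theorem \ref{blowup} shows that the bounded data which blow up in finite time are dense in $L^1$. The mechanism is an infinite cascade of stimulated emissions, and it is impossible for radial data. Theorem \ref{landau} shows that no threshold on $n_0$ gives BEC stability if the cloud carries more momentum than any Bose-Einstein distribution with the same or smaller energy.

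Let us state the limits of these results. The data in Theorem \ref{blowup} are bounded and continuous away from $p=0$, but they oscillate on finer and finer scales as $p\to0$. We do not prove that \eqref{eq} blows up in finite time from smooth data. We also do not let the speed of sound in \eqref{bog} vary with $n_c(t)$.

Blow-up through a sequence of ever faster stages is in the spirit of Tao's work on an averaged Navier-Stokes equation \cite{Tao}, and of the layered Euler solutions of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Prescribing the singular part at the blow-up time and solving backward is an idea used by Merle \cite{Merle}. The paper is arranged as follows.
\begin{itemize}
\item[$\cdot$] Section 2 gives the weak and strong forms of $Q$ and a rigidity property of the resonance surfaces.
\item[$\cdot$] Section 3 contains the local Cauchy theory, the conservation laws, the $H$-Theorem and the radial $L^\infty$-estimate.
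\item[$\cdot$] Section 4 proves finite time blow-up.
\item[$\cdot$] Section 5, which is independent of Section 4, proves BEC instability above Landau's threshold.
\end{itemize}
Constants $C,c>0$ depend only on $K$ unless otherwise indicated.

\section{Collisional forms and resonance surfaces}

A \emph{triad} consists of $p_1,p_2,p_3\in\RR^3_*:=\RR^3\setminus\{0\}$ with $p_3=p_1+p_2$ and $\omega_3=\omega_1+\omega_2$. We call $p_3$ the \emph{parent}, and $p_1,p_2$ its \emph{children} and each other's \emph{siblings}.

\begin{lemma}[Angles]\label{angles}
(i) For all $x_1,x_2>0$ there is a triad with these moduli, unique up to rotation. Its angles lie in $(0,\pi/2)$, and for $\{i,j,k\}=\{1,2,3\}$
\begin{equation}\label{sines}
\sin\angle(p_i,p_j)\ge \frac{x_k}{2\jap{x_3}} .
\end{equation}
(ii) The angle $\Theta(x,y)$ between a parent of modulus $x$ and a child of modulus $y$ extends analytically near $(0,0)$, with $\Theta=\sqrt3\,(x-y)(1+O(x^2+y^2))$. Hence, for small $x_3$, the quantities $\partial_x\Theta$, $-\partial_y\Theta$ and $\angle(p_i,p_j)/x_k$ lie in $[1.73,1.74]$.
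\end{lemma}

\begin{proof}
Since $\omega(x)/x$ increases and $\omega(x)/x^2$ decreases, $x_1^2+x_2^2<x_3^2<(x_1+x_2)^2$. This gives the triad and the range of the angles. Let $x_1\le x_2$ and $\alpha=\angle(p_1,p_2)$. The energy identity gives $(x_1+x_2-x_3)\jap{x_3}\ge x_1(\jap{x_3}-\jap{x_1})$, so
\[
\sin^2\alpha\ge1-\cos\alpha=\frac{(x_1+x_2)^2-x_3^2}{2x_1x_2}\ge\frac{\jap{x_3}-\jap{x_1}}{\jap{x_3}}\ge\frac{x_3^2}{4\jap{x_3}^2}.
\]
The law of sines gives \eqref{sines}.

For (ii), extend $\omega$ as an odd analytic function and put $z=\omega^{-1}(\omega(x)-\omega(y))$. The function $z-(x-y)$ vanishes on the lines $x=0$, $y=0$ and $x=y$. It therefore equals $\frac32xy(x-y)(1+O(x^2+y^2))$, with an analytic last factor. Now use $4xy\sin^2(\Theta/2)=z^2-(x-y)^2$ and the law of sines.
\end{proof}

Each $p\neq0$ has three \emph{resonance surfaces}, formed by its parents, its siblings and its children. The surface of parents is
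\[
\Sigma(p)=\{q\neq p:\ \Omega(q,p)=0\},\qquad \Omega(q,p)=\omega(q)-\omega(p)-\omega(q-p).
\]
For $q$ on one of the three surfaces, let $q'$ be the third member of the triad and $\varphi$ the azimuth of $q$ around $p$. Integrating the Dirac mass in the polar angle shows that $2K\delta(\omega_3-\omega_1-\omega_2)\,dq$ is, on each surface, the measure
\begin{equation}\label{mu}
d\mu_p=\frac{2K|q||q'|}{|p|\,\omega'(|q'|)}\,d|q|\,d\varphi\le C|q|^2|q'|\min(|q'|,1)\,d|q|\,d\varphi .
\end{equation}
Let $\sP f(p)$, $\sS f(p)$, $\sC f(p)$ be the integrals of $f(q)\,d\mu_p$ over the parents, siblings and children. Put
\[
\cR=\sP+\sS+\sC,\qquad \cA=\sP-\sS-\sC,\qquad \nu=\tfrac12\sC1,\qquad \cB(f,g)(p)=\int f(q)g(q')\,d\mu_p ,
\]
where the last integral is over all three surfaces. The form $\cB$ is symmetric. The strong formulation is
\begin{equation}\label{strong}
Q[f]=(\cA f-\nu)f+\cG[f],\qquad \cG[f]=\sP f+\tfrac12\cB(f,f).
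\end{equation}
Let $d\fm=K\delta(\omega_3-\omega_1-\omega_2)\,dp_1dp_2$, a measure on the manifold of triads. With $J^+=f_3(1+f_1)(1+f_2)$ and $J^-=f_1f_2(1+f_3)$, the weak formulation is
\begin{equation}\label{weak}
\int Q[f]\,\phi\,dp=\int(J^+-J^-)(\phi_1+\phi_2-\phi_3)\,d\fm .
\end{equation}
We use the weights $w=\exp(-\sqrt\omega)$ and $\tilde\nu=(1+\nu)/\jap p$.

\begin{lemma}[Surface integrals]\label{surface}
(i) The function $\nu$ is bounded on bounded sets, $\nu\asymp|p|^{1+3\gamma}$ for $|p|\ge1$, and
\[
w\,\cR w+\sP w+\cB(w,w)\le C\tilde\nu w .
\]
(ii) Let $B$ be a ball of radius $R$ contained in $\{|q|\le a\}$, where $a\le1$. The image of $\one_B\mu_p$ under $q\mapsto|q|$ has density at most $CaR(1+\nu(p))$. In particular $\cR\one_B\le CaR^2(1+\nu)$.
\end{lemma}

\begin{proof}
With $h(s)=\min(s^2,s^{\gamma/2})$ we have $d\mu_p\asymp\jap p^{\gamma-1}h(\omega(q))h(\omega(q'))\,d\omega(q)\,d\varphi$. So all the integrals in (i) are bounded for bounded $p$. Let $\omega=\omega(p)\ge1$, and omit the common factor $\jap p^{\gamma-1}$. Then $\nu\asymp\omega^{1+\gamma}$, $\cR w\le C\omega^{\gamma/2}$, and
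\[
\sP w\le C\int_\omega^\infty s^\gamma e^{-\sqrt s}\,ds\le C\omega^{\gamma+1/2}w.
\]
If $|q'|\le|q|$, then $w(q)w(q')\le w(p)w(q')^{1/2}$. Hence $\cB(w,w)\le C\omega^{\gamma/2}w$, and (i) follows.

The section of a resonance surface by $\{|q|=x\}$, $x\le1$, is a circle. By \eqref{sines} its radius is at least $cx|q'|/\jap p$. It meets $B$ in a set of azimuths of measure at most $CR\jap p/(x|q'|)$. Now (ii) follows from \eqref{mu}.
\end{proof}

We note the consequence
\begin{equation}\label{small}
\sup_p\ \tilde\nu\int_0^te^{-\nu s/2}\,ds\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}
The next lemma says that a resonance surface can follow $\Sigma(a)$ along two different circles only if it nearly coincides with $\Sigma(a)$.

\begin{lemma}[Rigidity]\label{rigid}
There is $C_0$ with the following property. Let $\xi>0$ be small and $0.24\xi\le|a|\le0.26\xi$. Let $\delta,s>0$ satisfy $\varepsilon:=C_0\delta/s^3\le\xi/100$. Let $\cS$ be a resonance surface of any $p\ne0$. Call $x\in[0.99\xi,1.01\xi]$ \emph{rich} if the circle $\Sigma(a)\cap\{|q|=x\}$ has three points at mutual distances at least $s$, each within $\delta$ of $\cS$. If a rich $x$ exists, then one of the following holds:
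\begin{itemize}
\item[(a)] $\cS=\Sigma(p)$ and $|p-a|\le\varepsilon$;
\item[(b)] $\cS$ is the surface of children, and all rich $x$ lie in an interval of length $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=|p|$, $\hat p=p/y$ and $z=|q'|$. On $\cS$ we have $q\cdot\hat p=\psi(|q|)>0$, where $\psi(x)=\pm(x^2+y^2-z^2)/2y$. Let $j(x)=x/\omega'(x)$, a Lipschitz function with $j(0)=0$. For parents and siblings, $|\psi'|=\omega'(x)|j(x)-j(z)|/y$ and $|x-z|\le y$. For children, $|\psi'|=\omega'(x)(j(x)+j(z))/y$ and $x,z\le y$. Thus $|\psi'|\le C$ for $x\le1$, uniformly in $p$.

Let $x$ be rich, with points $q_1,q_2,q_3$, and put $\delta'=\delta/s^3$. Note that $s\le\xi$. By the above, $|(q_i-q_j)\cdot\hat p|\le C\delta$. The triangle $q_1q_2q_3$ is orthogonal to $a$. Its circumradius is at most $1$, so its area is at least $s^3/4$. Hence $\hat p$ is within $C\delta'$ of $\pm\hat a$, and the sign is $+$ because $\psi>0$. If $q\in\cS$ is within $\delta$ of $q_1$, we get
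\begin{equation}\label{match}
|\angle(q,p)-\Theta(x,|a|)|\le C\delta',\qquad\text{and so}\qquad\angle(q,p)\le1.4\xi .
\end{equation}
By \eqref{sines}, $z\le C\xi$, so Lemma \ref{angles}(ii) applies to the triad of $q$ and $p$. They are not siblings, for then $\angle(q,p)\ge1.73|q|$. If $q$ is the parent, \eqref{match} and $\partial_y\Theta\le-1$ give $|y-|a||\le C\delta'$, which is (a). If $q$ is a child, then $|\Theta(y,x)-\Theta(x,|a|)|\le C\delta'$. This difference has $x$-derivative at most $-2$, which gives (b).
\end{proof}

\section{The Cauchy problem, conservation laws and $H$-Theorem}

Let $X$ be the space of continuous real functions on $\RR^3_*$ with $\|f\|:=\sup|f|/w<\infty$. A \emph{solution} of \eqref{eq} on $[0,T)$ is a continuous function on $[0,T)\times\RR^3_*$ which is bounded in $X$ on compact time intervals and satisfies the equation pointwise. Solutions of \eqref{system} are understood in the same way. For functions in this class, $\cA f$ and $\cG[f]$ are continuous by dominated convergence. We define
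\[
\cE(f)=\int\omega f\,dp,\qquad\cP(f)=\int pf\,dp,\qquad D(f)=\int\big(\sqrt{J^+}-\sqrt{J^-}\big)^2d\fm .
\]

\begin{proposition}\label{cauchy}
For $0\le f_0\in X$, equation \eqref{eq} has a unique maximal solution, defined on $[0,T_{\max})$. It is nonnegative, and $T_{\max}$ is bounded below in terms of $\|f_0\|$. Moreover:
\begin{itemize}
\item[(i)] $\cE$ and $\cP$ are conserved, and $\int_0^{T_{\max}}D(f(t))\,dt\le\cE(f_0)+C$;
\item[(ii)] if $f_0$ is radial, then $\|f(t)\|_{L^\infty}\le(2+\|f_0\|_{L^\infty})\,e^{C\cE(f_0)t}$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $0\le f\le(2\|f_0\|+1)w$, solve $\partial_tg=(\cA f-\nu)g+\cG[f]$ with $g(0)=f_0$. Then $g\ge0$, and $\cA f\le\sP f$ is bounded above. By Lemma \ref{surface}(i) and \eqref{small}, $f\mapsto g$ is a contraction of this set for a time depending only on $\|f_0\|$. For real $f,\tilde f$ of any sign,
\[
|Q[f]-Q[\tilde f]+\nu(f-\tilde f)|\le C(1+\|f\|+\|\tilde f\|)\,\|f-\tilde f\|\,\tilde\nu w .
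\]
Duhamel's formula and \eqref{small} then give uniqueness among all real solutions.

Since $J^\pm=O(w_3)$, the conservation laws follow from \eqref{weak}. Next take $\phi=\log\frac{1+f}{f+\varepsilon w}$ in \eqref{weak}. Then $\phi_1+\phi_2-\phi_3=\log(J^+_\varepsilon/J^-_\varepsilon)$, where $J_\varepsilon^\pm=J^\pm+O(\varepsilon w_3)$, and $\phi=O(|\log\varepsilon|+\jap p)$. So we may replace $J^\pm$ by $J^\pm_\varepsilon$ with an error that vanishes as $\varepsilon\to0$. By Fatou's lemma, $\int_0^tD$ is at most the increase of the entropy $\int[(1+f)\log(1+f)-f\log f]\,dp$. The entropy lies between $0$ and $\cE(f)-\int\log(1-e^{-\omega})\,dp$. This proves (i).

If $f_0$ is radial then so is $f$, and \eqref{mu} gives $\sP f\le C\cE(f_0)$. By \eqref{strong},
\[
\partial_tf\le(1+f)\sP f+(\|f\|_{L^\infty}-f)(\sS f+\sC f).
\]
Let $Y(t)$ be the right side in (ii), and let $k(t)=\sup_p(1+f-Y)_+$. On a compact time interval, the points where $1+f>Y$ have bounded $p$. At these points $\partial_t(1+f-Y)\le C'k$, with $C'$ depending on the solution. Gronwall's lemma gives $k=0$.
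\end{proof}

\section{Finite time blow-up}

\begin{theorem}[Blow-up]\label{blowup}
Let $0\le f_*\in X$ and $\varepsilon>0$. There is $f_0\in X$ with
\[
f_0\ge f_*,\qquad f_0=f_*\ \text{ for }|p|\ge\varepsilon,\qquad\|f_0-f_*\|_{L^1}\le\varepsilon,
\]
such that the solution of \eqref{eq} has $T_{\max}\le\varepsilon$ and, for every $k\ge0$,
\[
\lim_{t\uparrow T_{\max}}\int_{|p|\le\varepsilon}|p|^kf(t,p)^2\,dp=\infty .
\]
In particular $\||p|^kf(t)\|_{L^\infty}\to\infty$. The mass remains bounded: $\int f(t)\,dp\le C_*:=C(1+\|f_*\|)$. Consequently, for every $n_0\ge2C_*$ the solution of \eqref{system} blows up in finite time while $n_c\ge n_0/2$.
\end{theorem}

For $f_*=0$ we obtain bounded data with arbitrarily small support, mass and energy.

Here is the idea. The term $f\,\sP f$ in \eqref{strong} amplifies $f(p)$ at a rate equal to the integral of $f$ over $\Sigma(p)$. We build infinitely many generations of tiny cells. Generation $n$ has $3m_n^2$ cells, placed near a point $a_n$ along the surface $\Sigma(a_{n+1})$. All of them amplify generation $n+1$. By rigidity, the other resonance surfaces meet only $O(m_n)$ of them. So the remaining effects of generation $n$, including the depletion of generation $n-1$, are negligible. Thin layers in the initial datum select the much smaller cells of the next generation.

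\subsection{Parameters and amplitudes}

Fix a large number $A$ depending only on $K$, and put
\[
H=A^5,\qquad\Gamma=16(1+\|f_*\|),\qquad\Lambda=A\Gamma,\qquad b=A\Lambda .
\]
Then take $\ell$ large in terms of these numbers and of $\varepsilon$. Define
\[
T=\ell^{-3},\qquad\ell_n=\ell A^{2n},\qquad m_n=\lceil e^{\ell_n/A}\rceil\quad(n\ge-1),\qquad\bar\rho_{-1}=1/T,
\]
\[
\bar\rho_n=\ell_{n+1}\bar\rho_{n-1},\qquad\eta_n=1/m_{n-1},\qquad\xi_n=4^{-n}/\ell\qquad(n\ge0).
\]
As $\ell\to\infty$ we have $\log(bH\bar\rho_n/\xi_n)=o(\ell_{n-1})$, uniformly in $n$. In particular $\eta_n\bar\rho_n$ is as small as we please.

In statements about generation $n$, the notation $Y\lessapprox Z$ means $Y\le e^{C\ell_{n-1}}Z$. It absorbs fixed powers of $b$, $H$, $\bar\rho_n$, $1/\xi_n$ and $m_{n-1}$. We use it finitely many times, with $C$ independent of $n$, $A$ and $\ell$. Since $e^{\ell_{n-1}}\le m_n^{1/A}$, we can choose $A$ so that
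\begin{equation}\label{negl}
Y\lessapprox Z\quad\text{implies}\quad Y\le m_n^{1/10}Z .
\end{equation}
We drop the index $n$ from parameters when no confusion can arise.

The growth rates $\rho_n$, amplitudes $M_n$ and tolerances $u_n$ are the following functions on $[0,T]$. Set $\rho_{-1}=u_{-1}=0$, $M_0=e^{\ell}$ and, for $n\ge0$,
\[
\rho_n(t)=\bar\rho_n\exp\Big(-\int_t^T\rho_{n-1}\Big),\qquad M_{n+1}(t)=\exp\int_0^t\rho_n,\qquad u_n(t)=\Lambda\int_t^T(1+\rho_{n-1}u_{n-1}).
\]
Then $M_n'=\rho_{n-1}M_n$, and $c_n:=\rho_n/M_n$ is constant in time.

\begin{lemma}\label{ampl}
We have $e^{\ell_n/2}\le M_n(T)\le e^{3\ell_n}$ and $u_n\le1/\ell$. For $t<T$ we have $\sup_nM_n(t)<\infty$.
\end{lemma}

\begin{proof}
Let $\tau=T-t$. From $\rho_n\ge\bar\rho_ne^{-\bar\rho_{n-1}\tau}$ we get $\int_t^T\rho_n\ge\frac12\min(\bar\rho_n\tau,\ell_{n+1})$. Hence, for $n\ge1$,
\[
\rho_n\le\bar\rho_n\big(e^{-\bar\rho_{n-1}\tau/2}+e^{-\ell_n/2}\big),\qquad\int_0^t\rho_n\le2\ell_{n+1}e^{-\bar\rho_{n-1}\tau/2}+1 .
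\]
Together with $\int_0^T\rho_0=\ell_1$, these inequalities prove the claims on $M_n$. They also give $\rho_n\le C\bar\rho_n(1+\bar\rho_{n-1}\tau)^{-4}$ for all $n\ge0$. Suppose that $u_n\le(C\Lambda)^{n+1}\tau(1+\bar\rho_{n-1}\tau)$, as is true for $n=0$. Then
\[
u_{n+1}\le\Lambda\tau+(C\Lambda)^{n+2}\,\bar\rho_n\min(\tau^2,\bar\rho_{n-1}^{-2}),
\]
which closes the induction. Finally $\bar\rho_n/\bar\rho_{n-1}^2=\ell_{n+1}/\bar\rho_{n-1}\le(A^2/\ell)^{n+2}$, so $u_{n+1}\le1/\ell$.
\end{proof}

\subsection{Sites and cells}

In a fixed plane through the origin, choose points $a_n$ with $|a_n|=\xi_n$ such that $a_{n+1}$ is a child of $a_n$. Turn alternately left and right. By Lemma \ref{angles}(ii),
\begin{equation}\label{zigzag}
\angle(a_n,a_j)\le1.31\,\xi_j\qquad\text{for }n>j .
\end{equation}
Parametrize $\Sigma(a_{n+1})$ by modulus and azimuth $(x,\varphi)$, with $a_n=(\xi_n,0)$. The set $\cV_n$ of \emph{sites} consists of the $3m^2$ points
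\[
x=\xi_n+im^{-9},\qquad\varphi=lm^{-1}+(im+j)m^{-7},\qquad 0\le i,j<m,\quad l\in\{-1,0,1\},
\]
where $m=m_n$. Sites with the same $i$ form a \emph{row}, and sites with the same $l$ form a \emph{group}. Distinct sites are at least $m^{-7.1}$ apart, while their moduli differ by at most $m^{-8}$. Group $l$ lies within $m^{-5}$ of the point $a_n^l=(\xi_n,l/m)$.

Near $(a_n,a_{n+1})$, the second derivatives of $\Omega$ are $O(1/\xi_n)$. At this point, the component of $\nabla_q\Omega$ orthogonal to $q$ has size $\asymp\xi_n$. Consider
\[
g_l=\nabla_p\Omega(a_n^l,a_{n+1})=\nabla\omega(a_n^l-a_{n+1})-\nabla\omega(a_{n+1}).
\]
By Lemma \ref{angles}(ii) and $\omega'(x)=1+\frac32x^2+O(x^4)$, the component of $g_l$ along $a_{n+1}$ is $-\frac34\xi_n^2+O(\xi_n^4)$. The orthogonal component has size $\asymp\xi_n$. The three vectors are rotations of $g_0$ around $a_{n+1}$ by the angles $l/m$. So their determinant has size $\asymp\xi_n^4m^{-3}$. Define norms on $\RR^3$ by $|z|_0=|z|$ and $|z|_{n+1}=\max_l|g_l\cdot z|$. Then
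\begin{equation}\label{norms}
m_n^{-3.1}|z|\le|z|_{n+1}\le|z| .
\end{equation}

Let $\Pi_n$ be the plane through $0$ orthogonal to $\nabla_q\Omega(a_n,a_{n+1})$. Define $k_n$, and then the radius $r_n$, by
\begin{equation}\label{defr}
k_n=\frac{2K}{|\nabla_q\Omega|}(a_n,a_{n+1})\cdot\operatorname{area}\{z\in\Pi_n:|z|_n\le1\},\qquad c_n=3m_n^2\,b(1+H)\,k_nr_n^2 .
\end{equation}
We have $1\lessapprox k_n\lessapprox1$ and $c_n=\bar\rho_n/M_n(T)$. Lemma \ref{ampl} therefore gives $e^{-2\ell_n}\le r_n\le e^{-\ell_n/4}$ and
\begin{equation}\label{sizes}
1\lessapprox M_n(T)\,m_n^2r_n^2\lessapprox1,\qquad M_n\le r_n^{-2},\qquad r_n\le m_n^{-A/5},\qquad m_{n+1}^{-1}\le r_n^{A/2}.
\end{equation}
Let $Z_n(\theta)$ be the union of the \emph{cells} $\{p:|p-v|_n\le\theta r_n\}$, $v\in\cV_n$. Put
\begin{gather*}
Z_n^-=Z_n(1-2\eta_n),\qquad Z_n=Z_n(1-\eta_n),\qquad Z_n^+=Z_n(1+\eta_n),\\
\lambda_n=r_n^{0.99},\qquad R_n=r_n^{0.98},\qquad d_n=\operatorname{dist}(\cdot,\cV_n),\\
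O_n=\{d_n\le R_n\},\qquad U_{n+1}=\{|p-a_{n+1}|\le r_n^{1/2}\}.
\end{gather*}
The cells of $Z_n^+$ have diameter $\lessapprox r_n$. We have $Z_n^+\subset\{d_n<\lambda_n\}\subset O_n\subset B(a_n,1/m_n)$, and $O_n\subset U_n$ for $n\ge1$. We call the surfaces $\Sigma(p)$ with $p\in U_{n+1}$ \emph{$n$-exceptional}.

\begin{lemma}\label{incid}
(i) A resonance surface which is not $n$-exceptional comes within $R_n$ of at most $5m_n$ sites of $\cV_n$.

(ii) Let $\frac12\le\theta\le2$. For $p\in U_{n+1}$, each cell contributes at most $(1+\eta_n)\theta^2k_nr_n^2$ to $\sP\one_{Z_n(\theta)}(p)$. For $p\in O_{n+1}$, each cell contributes at least $(1-\eta_n)\theta^2k_nr_n^2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{rigid} with $\xi=\xi_n$, $a=a_{n+1}$, $\delta=R$ and $s=m^{-8}$. By \eqref{sizes}, $C_0\delta/s^3\le r^{1/2}<m^{-9}$. So at most one row has a rich modulus. That row has $3m$ sites, and every other row contributes at most two. This proves (i).

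On $\Sigma(p)$, the measure $\mu_p$ is surface area times $2K/|\nabla_q\Omega|$. On $O_n\times U_{n+1}$, this factor and the vector $\nabla_q\Omega$ differ from their values at $(a_n,a_{n+1})$ by a relative error $\lessapprox1/m$. So across the cell of a site $v$, the surface is a graph over $\Pi_n$ with slope $\lessapprox1/m$. It stays within $m^{-1/2}r$ of a plane parallel to $\Pi_n$. The part inside the cell projects into the section, by that plane, of the cell with parameter $\theta+m^{-1/2}$. By the Brunn-Minkowski inequality, the largest of the parallel sections of a symmetric convex body is the central one. Since $m^{-1/2}\ll\eta_n$, the upper bound follows.

If $p\in O_{n+1}$, then $|\Omega(v,p)|\le C/m_{n+1}\le r^2$, and the plane can be taken through $v$. The projection then contains the central section of the cell with parameter $\theta-m^{-1/2}$.
\end{proof}

\subsection{Selection of the next generation}

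Let $\zeta_n$ be continuous with $\one_{Z_n^-}\le\zeta_n\le\one_{Z_n}$. Let $\chi_n$ be continuous with values in $[0,1]$ and
\[
\chi_n(q)=\begin{cases}1&\text{if }|\Omega(q,v)|\le r_{n+1}\text{ for some }v\in\cV_{n+1},\\
0&\text{if }|\Omega(q,v)|\ge(1+\frac12\eta_{n+1})r_{n+1}\text{ for all }v\in\cV_{n+1}.\end{cases}
\]
The approximate solution is
\[
F=\sum_{n\ge0}F_n,\qquad F_n(t,p)=M_n(t)\,\zeta_n(p)\,\sigma_n(p),\qquad\sigma_n=b(1+H\chi_n).
\]

\begin{lemma}[Selection]\label{select}
On $U_{n+1}$ we have $\sP F_n\le\rho_n+1$. More precisely, within $U_{n+1}$,
\[
|\sP F_n-\rho_n|\le1\ \text{ on }Z_{n+1},\qquad\sP F_n\le0.7\rho_n\ \text{ off }Z_{n+1}^+,\qquad\sP F_n\le\tfrac2H\rho_n\ \text{ where }d_{n+1}\ge\lambda_{n+1}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{incid}(ii) and \eqref{defr}. For $v\in\cV_{n+1}$ define the layer
\[
L_v=\{q\in Z_n:\ |\Omega(q,v)|<(1+\tfrac12\eta_{n+1})r_{n+1}\}.
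\]

\emph{Distant sites.} Suppose that $|p-v|\ge\lambda_{n+1}$. The derivative of $\Omega(\cdot,v)$ along spheres has size $\asymp\xi_n$. So each $q\in L_v$ is within $\delta=Cr_{n+1}/\xi_n$ of a point of $\Sigma(v)$ with the same modulus. Apply Lemma \ref{rigid} with $\xi=\xi_n$, $a=v$, $\cS=\Sigma(p)$ and $s=m_{n+1}^{-3}$. Since $C_0\delta/s^3<\lambda_{n+1}$, no modulus is rich. Hence, on each sphere, $\Sigma(p)\cap L_v$ is covered by two balls of radius $2s$. Lemma \ref{surface}(ii) gives $\sP\one_{L_v}(p)\le Cs$.

The layers of all such sites together contribute at most $CbHM_n/m_{n+1}\le\eta_n\rho_n$ to $\sP F_n(p)$. Here we used \eqref{sizes} and $c_n\ge r_n^2$. The part $M_nb\zeta_n$ of $F_n$ contributes at most $(1+\eta_n)\rho_n/(1+H)$. This proves the last bound.

\emph{The nearby site.} Now let $p=v+z$ with $v\in\cV_{n+1}$ and $|z|<\lambda_{n+1}$. All other sites are distant. Let $q\in\Sigma(p)$ lie in a cell of $Z_n$ of group $l$. For $\tilde p\in[v,p]$ we have $|\nabla_p\Omega(q,\tilde p)-g_l|\lessapprox m_n^{-5}$. By \eqref{norms},
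\[
|\Omega(q,v)+g_l\cdot z|\le m_n^{-4.9}|z|\le\tfrac14\eta_{n+1}|z|_{n+1}.
\]
If $p\in Z_{n+1}$, it follows that $\chi_n=1$ on $\Sigma(p)\cap Z_n$. Lemma \ref{incid}(ii) then gives $|\sP F_n-\rho_n|\le C\eta_n\rho_n\le1$. If $p\notin Z_{n+1}^+$, choose $l$ with $|g_l\cdot z|=|z|_{n+1}$. Then $\Sigma(p)$ misses $L_v$ in every cell of group $l$. Therefore
\[
\sP F_n\le\big[(1+\eta_n)\big(\tfrac23+\tfrac1{1+H}\big)+\eta_n\big]\rho_n\le0.7\rho_n.\qedhere
\]
\end{proof}

\subsection{Weighted $L^\infty$-estimates}

We look for a solution with $|f-F|\le W$, where
\[
W=\Gamma w+\sum_{n\ge0}\big(u_nF_n+W_n^1+W_n^2+W_n^3\big)
\]
and, with $\psi_n=e^{-d_n/\lambda_n}\one_{O_n}$,
\begin{align*}
W_n^1&=\Lambda M_n\one_{Z_n^+\setminus Z_n^-}+\Lambda M_n^{3/4}\psi_n,\\
W_n^2&=m_n^{-1/2}M_n\,e^{-|p|/\lambda_n}\,\one\{|p|\le2R_n,\ \angle(p,a_n)\ge1.6\xi_n\},\\
W_n^3&=\Lambda M_{n+1}^{4/H}\one_{U_{n+1}} .
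\end{align*}
The first term allows for a halo around the cells. The second allows for the small momenta produced by two points near the same site. The third allows for the weak amplification of the whole ball $U_{n+1}$. By Lemma \ref{ampl} and $H=A^5$, we have $W_n^3\lessapprox1$.

The small momenta stay away from all generations:
\begin{equation}\label{clean}
W_j^2(p)=0\ \text{ for all }j,\qquad\text{if }|p|\ge\xi_n/2\text{ and }\angle(p,a_n)\le\xi_n\text{ for some }n.
\end{equation}
Indeed, $2R_j<\xi_n/2$ for $j\ge n$. For $j<n$, \eqref{zigzag} gives $\angle(p,a_j)\le1.56\xi_j$.

Put
\[
V_n=2F_n+W_n^1,\qquad N_n=V_n+W_n^2+W_n^3,\qquad\tilde V_n=M_n\one_{Z_n^+}+M_n^{3/4}\one_{O_n}.
\]
Then $F+W\le\Gamma w+\sum_nN_n$ and $V_n\lessapprox\tilde V_n\psi_n\le2M_n\psi_n$.

\begin{lemma}\label{radon}
(i) We have $\cR(W_n^2+W_n^3)\le m_n^{-1}(1+\nu)$. The $\mu_p$-integral of $\tilde V_n$ over a resonance surface of $p$ which is not $n$-exceptional is $\lessapprox m_n^{-1}(1+\nu(p))$.

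(ii) On $U_{n+1}$ we have $\sP W_n^1\le1+H^{-1}\rho_n\one_{U_{n+1}\setminus O_{n+1}}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{surface}(ii) and \eqref{sizes}, and omit the factor $1+\nu$. We get $\cR W_n^2\le CM_nR^3\le Cr^{0.94}$ and $\cR W_n^3\lessapprox r$. One site contributes $\lessapprox M_nr^2+M_n^{3/4}R^2\lessapprox m^{-2}+r^{0.46}$ to the integral of $\tilde V_n$. Lemma \ref{incid}(i) completes the proof of (i).

In (ii), the second part of $W_n^1$ contributes $\lessapprox m^2r^{0.46}$, which is less than $\frac12$. By Lemma \ref{incid}(ii), the first part contributes at most $2\Lambda\rho_n/(bH)$ on $U_{n+1}$. On $O_{n+1}$ the upper and lower bounds of that lemma show that it contributes at most $C\eta_n\rho_n\le\frac12$.
\end{proof}

For $n\ge1$ define $\vartheta$ on $U_n$ by
\[
\vartheta=1\ \text{ on }Z_n^+,\qquad\vartheta=\tfrac34\ \text{ on }\{d_n<\lambda_n\}\setminus Z_n^+,\qquad\vartheta=\tfrac4H\ \text{ elsewhere in }U_n .
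\]
Put $\phi=\vartheta\rho_{n-1}$ on $U_n$, and $\phi=0$ outside these disjoint balls. Call $f$ \emph{admissible} if it is continuous and \emph{complex valued} on $[0,T)\times\RR^3_*$, with $|f-F|\le W$. By Lemma \ref{ampl}, $|f|/w$ is then bounded on $[0,t]\times\RR^3_*$ for each $t<T$.

\begin{lemma}[Growth rate]\label{rate}
For admissible $f$ and $0\le s\le t<T$,
\begin{align}
\Big|\exp\int_s^t(\cA f-\nu)\Big|&\le2\exp\int_s^t\Big(\phi-\frac\nu2\Big)\qquad\text{on }\RR^3_*,\label{rate1}\\
\int_t^T|\cA f-\nu-\rho_{n-1}|&\le\frac{u_n(t)}{100}\qquad\text{on }Z_n,\quad n\ge0.\label{rate2}
\end{align}
\end{lemma}

\begin{proof}
By Lemmas \ref{surface}, \ref{select} and \ref{radon}, and since $\sum_nm_n^{-0.9}\le1/\ell$,
\[
\Big|\cA f-\sum_{n\ge1}\one_{U_n}\sP F_{n-1}\Big|\le C\Gamma\tilde\nu+\frac{1+\nu}\ell+\sum_{n\ge1}\one_{U_n}\Big(2+\rho_{n-1}u_{n-1}+\frac{\rho_{n-1}}H\one_{U_n\setminus O_n}\Big).
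\]
The first two terms on the right add up to at most $\nu/2+C_\Gamma$, where $C_\Gamma$ does not depend on $\ell$. By Lemma \ref{select},
\[
\operatorname{Re}\cA f-\nu\le\phi-\frac\nu2+C_\Gamma+3+\sum_{n\ge1}\one_{U_n}\rho_{n-1}u_{n-1}.
\]
The last three terms have time integral at most $(C_\Gamma+3)T+1/\ell\le\log2$. This gives \eqref{rate1}. On $Z_n$ the same lemma gives $|\cA f-\nu-\rho_{n-1}|\le C\Gamma(1+\rho_{n-1}u_{n-1})$. The integral of the right side over $[t,T]$ is $Cu_n/A$.
\end{proof}

\begin{lemma}[Gain term]\label{gain}
For admissible $f$,
\[
|\cG[f]|\le\Big(C\Gamma^2\tilde\nu+\frac{1+\nu}{\ell}\Big)w+C\Gamma\phi+\sum_{n\ge0}\big(M_n^{3/4}\psi_n+W_n^2\big).
\]
\end{lemma}

\begin{proof}
Let $G_n=\Gamma w+\sum_{j<n}N_j+W_n^3$. By Lemma \ref{ampl}, $G_n\lessapprox w$. Expanding $\cB$, we find
\[
|\cG[f]|\le C\Gamma^2\tilde\nu w+\sum_n\Big[\sP N_n+\cB(N_n,G_n)+\cB(V_n,V_n)+\cB(W_n^2,V_n)+\cB(W_n^2,W_n^2)\Big].
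\]
We estimate the terms in the bracket. Contributions $\lessapprox m_n^{-1}(1+\nu)w$ are acceptable, since their sum is at most $(1+\nu)w/\ell$.

\emph{The terms $\sP N_n$ and $\cB(N_n,G_n)$.} If $|q|\le1$, then $w(q')\le Cw(p)$. Also $\sP N_n=0$ for $|p|\ge1$. So by Lemma \ref{radon}(i) these terms are $\lessapprox m^{-1}(1+\nu)w$, apart from the integral
\[
\int_{\Sigma(p)}V_n(q)\,(1+G_n(q'))\,d\mu_p,\qquad p\in U_{n+1}.
\]
In this integral $0.7\xi_n\le|q'|\le0.8\xi_n$ and $\angle(q',a_n)\le\xi_n$. Because of its modulus, $q'$ lies in no $O_j$ and no $U_j$. By \eqref{clean}, $G_n(q')=\Gamma w(q')\le\Gamma$. By Lemmas \ref{select} and \ref{radon}(ii), the integral is at most $(1+\Gamma)\sP V_n\le C\Gamma(\phi+1)$.

\emph{The term $\cB(V_n,V_n)$.} Two points $q,q'\in O_n$ cannot be siblings, by \eqref{sines}. So one is the parent, and
\[
|q-q'|=|p|\le\omega(p)=|\omega(q)-\omega(q')|\le3m^{-8}.
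\]
Hence they are near the same site, and $|p|\le d_n(q)+d_n(q')\le2R$. In particular $p\notin U_{n+1}$. Lemma \ref{angles}(ii) gives $\angle(p,a_n)\ge1.6\xi_n$. Moreover $V_n(q)V_n(q')\lessapprox\tilde V_n(q)M_ne^{-|p|/\lambda}$. Lemma \ref{radon}(i) and \eqref{negl} now give $\cB(V_n,V_n)\le W_n^2$.

\emph{The term $\cB(W_n^2,V_n)$.} Here $|q|\le2R$, $q'\in O_n$ and $p=q'\pm q$. So $d_n(p)\le d_n(q')+|q|\le3R$. By Lemma \ref{surface}(ii), the term is
\[
\lessapprox M_n^2R^3e^{-d_n/\lambda}\le r^{0.44}M_n^{3/4}e^{-d_n/\lambda}.
\]
On $O_n$ it is therefore at most $M_n^{3/4}\psi_n$. Off $O_n$ it is at most $r^{-3/2}\exp(-r^{-0.01})\le m^{-1}$.

\emph{The term $\cB(W_n^2,W_n^2)$.} It vanishes for $|p|>4R$. By \eqref{mu} it is at most $CM_n^2R^5\le Cr^{0.9}\le m^{-1}$.
\end{proof}

\subsection{The fixed point}

Forward in time, errors made in one generation are amplified in the next. We avoid this by solving backward on the cells and forward elsewhere. For admissible $f$ consider, for each $p$, the linear equation
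\begin{equation}\label{linear}
\partial_tg=(\cA f-\nu)g+\cG[f].
\end{equation}
By the estimates above, its coefficients are bounded up to $t=T$, locally uniformly in $p\in\RR^3_*$. Let $g^{\rm f}$ be the solution with $g^{\rm f}(0)=f_*$. On $Z_n$, let $g^{\rm b}$ be the solution with $g^{\rm b}(T)=M_n(T)\sigma_n$. With $\zeta=\sum_n\zeta_n$, put
\[
\mathcal Tf=\zeta g^{\rm b}+(1-\zeta)g^{\rm f}.
\]
This function is continuous, and it also solves \eqref{linear}.

\begin{proposition}\label{selfmap}
If $f$ is admissible, then $|\mathcal Tf-F|\le W/4$.
\end{proposition}

\begin{proof}
We first show that $|g^{\rm f}|\le W/8$ outside $\bigcup_nZ_n^-$. We use Duhamel's formula with \eqref{rate1} and Lemma \ref{gain}, and the fact that each $M_n$ is nondecreasing. Outside the balls $U_n$ we have $\phi=0$. There \eqref{small} gives, for large $\ell$,
\[
|g^{\rm f}|\le(2\|f_*\|+2)w+2T\sum_n\big(M_n^{3/4}\psi_n+W_n^2\big)\le W/8 .
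\]
In $U_n$, all $W_j^2$ vanish by \eqref{clean}. Also $\exp\int_s^t\phi=(M_n(t)/M_n(s))^\vartheta$ and $\int_0^t\phi M_n^{-\vartheta}\le1$. Thus
\[
|g^{\rm f}|\le C\Gamma M_n^\vartheta+2TM_n^{\max(\vartheta,3/4)}\psi_n .
\]
Since $\Lambda=A\Gamma$, this is at most $(W_n^1+W_{n-1}^3)/8$ on $U_n\setminus Z_n^-$, for each of the three values of $\vartheta$.

On $Z_n$, the function $\tilde g=g^{\rm b}/M_n$ solves
\[
\partial_t\tilde g=(\cA f-\nu-\rho_{n-1})\tilde g+\cG[f]/M_n,\qquad\tilde g(T)=\sigma_n.
\]
Lemma \ref{gain} and \eqref{clean} give $|\cG[f]|\le C\Gamma^2+C\Gamma\rho_{n-1}+M_n$ there. So $\int_t^T|\cG[f]|/M_n\le T-t+C\Gamma/M_n(t)$. By \eqref{rate2} and $T-t\le u_n/\Lambda$,
\begin{equation}\label{back}
|g^{\rm b}-M_n\sigma_n|\le\tfrac18u_nM_n\sigma_n+C\Gamma\qquad\text{on }Z_n .
\end{equation}
Since $W_n^1\ge\Lambda/e$ on $Z_n$, we get $|\zeta g^{\rm b}-F|\le W/8$. Adding the two estimates completes the proof.
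\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Let $\mathcal X$ be the set of real continuous $f$ with $|f-F|\le W/4$. It is convex, and complete for the distance $\sup|f-\tilde f|/W$. By Proposition \ref{selfmap}, $\mathcal T$ maps $\mathcal X$ into itself.

Let $f\in\mathcal X$, and let $h$ be continuous with $|h|\le W$. For fixed $(t,p)$, the function $z\mapsto\mathcal T(f+zh)-F$ is holomorphic, because the coefficients of \eqref{linear} are polynomials in $z$. For $|z|\le3/4$ it is bounded by $W/4$, again by Proposition \ref{selfmap}. Cauchy's estimate bounds its derivative at $z=0$ by $W/3$. Hence $\mathcal T$ is a contraction of $\mathcal X$.

The fixed point $f$ solves \eqref{eq} on $[0,T)$. It is bounded in $X$ on compact subintervals. By \eqref{back}, $g^{\rm b}\ge\Gamma M_n\ge f_*$ on $Z_n$. So $f_0:=f(0)\in X$ satisfies $f_0\ge f_*$, with equality outside $\bigcup_nZ_n\subset\{|p|\le2/\ell\}$. By uniqueness, $f$ is the nonnegative solution given by Proposition \ref{cauchy}.

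By \eqref{sizes},
\[
\int(N_n+\Gamma\one_{Z_n})\,dp\lessapprox m^2M_nr^3+m^2M_n^{3/4}R^3+M_nR^3+r^{3/2}\lessapprox r^{0.9}.
\]
This gives the bound on the mass, and $\|f_0-f_*\|_{L^1}\le\sum_nr_n^{1/2}\le\varepsilon$.

Finally, $f=g^{\rm b}\ge M_n$ on $Z_n^-$, and $|Z_n^-|\ge m_n^2r_n^3$. By \eqref{negl} and \eqref{sizes}, for every $n$,
\[
\liminf_{t\uparrow T}\int_{|p|\le\varepsilon}|p|^kf^2\,dp\ge(\xi_n/2)^kM_n(T)^2m_n^2r_n^3\ge(\xi_n/2)^k\,m_n^{-3}r_n^{-1}\ge(\xi_n/2)^kr_n^{-1/2}.
\]
The right side tends to infinity with $n$. So $T_{\max}=T\le\varepsilon$. The statement on \eqref{system} follows by the change of time, since $n_0/2\le n_c\le3n_0/2$.
\end{proof}

\section{Landau's criterion and BEC instability}

Without radial symmetry, the equilibria are the moving Bose-Einstein distributions
\[
f_{\beta,u}(p)=\frac1{e^{\beta(\omega(p)-u\cdot p)}-1},\qquad\beta>0,\quad|u|\le1 .
\]
The restriction $|u|\le1$ is Landau's criterion \cite{L}: the cloud cannot move through the condensate faster than sound. Define the critical momentum
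\[
\cP_c(E)=\sup\{|\cP(f_{\beta,u})|:\ \cE(f_{\beta,u})\le E\}.
\]

\begin{theorem}[BEC instability]\label{landau}
Let $0\le f_0\in X$, $f_0\not\equiv0$, satisfy
\begin{equation}\label{super}
|\cP(f_0)|>\cP_c(\cE(f_0)).
\end{equation}
Then the solution of \eqref{eq} has $T_{\max}<\infty$ or $\sup_t\int f(t)\,dp=\infty$. Hence for no $n_0>0$ does \eqref{system} have a global solution with $\inf_tn_c(t)>0$.

Moreover $\cP_c(E)<E$ for all $E>0$. In particular, \eqref{super} holds on an open set of nonnegative data which contains $C_c^\infty$ functions of arbitrarily small energy.
\end{theorem}

The argument is analogous to the one giving concentration of supercritical mass for the Nordheim equation \cite{Lu}, with momentum in place of mass. We need two lemmas. The second classifies the equilibria with no regularity or positivity assumption; compare \cite{Sp}. By \eqref{mu}, $\fm$ has a smooth positive density on the manifold of triads, and each projection onto $p_i$ is a submersion.

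\begin{lemma}\label{compact}
For a compact annulus $\cK\subset\RR^3_*$, the operators $\sP,\sS,\sC$ are compact from $L^2(\cK)$ to $L^2(\cK)$.
\end{lemma}

\begin{proof}
On spherical harmonics of degree $l$, each acts as an integral operator in the radial variable. Its kernel is a fixed bounded function times $P_l(\cos\angle(p,q))$, where $P_l$ is the Legendre polynomial. The angle lies in $(0,\pi/2)$. By dominated convergence, the Hilbert-Schmidt norms tend to $0$ as $l\to\infty$.
\end{proof}

\begin{lemma}\label{equil}
Let $s:\RR^3\to[0,1]$ be measurable with $s_3=s_1s_2$ $\fm$-a.e. Then either $s=0$ a.e., or $s=e^{-\beta\omega+\kappa\cdot p}$ a.e.\ for some $\beta\in\RR$ and $\kappa\in\RR^3$.
\end{lemma}

\begin{proof}
Suppose that $s$ is not zero a.e. Let $G\subset\RR^3_*$ be the open set of points near which $s$ has a positive essential lower bound. In a triad, the parent is in $G$ if and only if both children are.

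\emph{The set $G$ is nonempty.} Take $q\neq0$ in the essential support of $s$. Take a child $k$ of $q$ and a child $p$ of $k$, with $q,k,p$ linearly independent. The $k$-gradients of $\Omega(q,k)$ and $\Omega(k,p)$ lie in $\operatorname{span}(q,k)$ and $\operatorname{span}(k,p)$, and neither is parallel to $k$. So they are independent. Near this chain, the manifold of such chains therefore projects submersively onto the pair of endpoints. On almost every chain $s$ is nondecreasing. Hence $s(\tilde q)\le s(\tilde p)$ for a.e.\ $(\tilde q,\tilde p)$ near $(q,p)$, and $p\in G$.

\emph{The set $G$ is all of $\RR^3_*$.} Let $x=|p|$. Let $B\subset\mathbb S^2$ be the largest open cap centered at $p/x$ with $xB\subset G$. Suppose that $\sigma\in\partial B$. Split $x\sigma$ into two children whose directions lie on a great circle tangent to $\partial B$ at $\sigma$. (If $\partial B$ is a point, take any great circle through it.) For each child, the directions of its parents of modulus $x$ form a circle through $\sigma$, orthogonal to that great circle. This circle enters $B$. So both children are in $G$, and $x\sigma\in G$. As $G$ is open, maximality forces $B=\mathbb S^2$. Splitting now gives all smaller moduli, and repeated merging gives all larger ones.

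\emph{The form of $s$.} The function $\psi=-\log s$ is locally bounded, and $\psi_3=\psi_1+\psi_2$ a.e. Let $Y$ be a spherical harmonic of degree $l$, and let $\alpha(x)$ be the mean of $\psi(x\,\cdot)Y$ on $\mathbb S^2$. Fix a triad $(x_i\sigma_i)$. Rotate it by $O\in SO(3)$, multiply the identity by $Y(O\sigma)$, and average over $O$. By the Funk-Hecke formula, for a.e.\ $(x_1,x_2)$ and all $\sigma\in\mathbb S^2$,
\[
\alpha(x_3)P_l(\sigma\cdot\sigma_3)=\alpha(x_1)P_l(\sigma\cdot\sigma_1)+\alpha(x_2)P_l(\sigma\cdot\sigma_2).
\]
For $l=0$ this is Cauchy's equation in the variable $\omega$, so $\alpha$ is a multiple of $\omega$. For $l=1$ it gives $\alpha(x_1)/x_1=\alpha(x_2)/x_2$, so $\alpha$ is linear. For $l\ge2$, let $\sigma$ run over the great circle through the $\sigma_i$, on which they have angles $\theta_i$. The Fourier coefficients of $P_l(\cos\theta)$ of orders $l$, $l-2$ and $l-4$ are nonzero, and the numbers $e^{2\mathrm i\theta_i}$ are distinct. A Vandermonde determinant gives $\alpha=0$.
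\end{proof}

\begin{proof}[Proof of Theorem \ref{landau}]
Suppose that the solution of \eqref{eq} is global, with mass at most $M$. By Proposition \ref{cauchy} there are times $t_k$ such that $f^k=f(t_k)$ satisfies $D(f^k)\to0$.

\emph{Step 1: pointwise convergence.} Let $s^k=f^k/(1+f^k)$. Since $|s^k_3-s^k_1s^k_2|\le2|\sqrt{J^+}-\sqrt{J^-}|$, we have $s_3^k-s_1^ks_2^k\to0$ in $L^2(\fm)$. Along a subsequence, $s^k\rightharpoonup s$ and $(s^k)^2\rightharpoonup\bar s$ weakly-$*$ in $L^\infty$.

By Lemma \ref{compact}, the product of two such sequences, evaluated at two different members of a triad, converges weakly-$*$ to the product of the limits. Indeed, two members determine the triad, so it suffices to test against products of test functions of those two members. Hence $s_3=s_1s_2$. Multiplying by $s_1^k$ before passing to the limit gives $s_1s_3=\bar s_1s_2$. Therefore $(\bar s_1-s_1^2)s_2=0$.

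By Lemma \ref{equil}, either $s=0$, or $s>0$ and $\bar s=s^2$. In both cases $s^k\to s$ in $L^1_{\rm loc}$. So a subsequence of $f^k$ converges a.e.\ to $f^\infty=s/(1-s)$. Fatou's lemma gives $\cE(f^\infty)\le\cE(f_0)$, and in particular $s<1$ a.e. Thus $f^\infty=0$, or $f^\infty=f_{\beta,u}$ with $\beta>0$ and $|u|\le1$.

\emph{Step 2: no concentration away from the origin.} For real $y,z$ we have
\[
\big(y\sqrt{1+f_2}-z\sqrt{f_2}\big)^2-\big(y\sqrt{f_2}-z\sqrt{1+f_2}\big)^2=y^2-z^2 .
\]
Taking $y=\sqrt{f_3(1+f_1)}$ and $z=\sqrt{f_1(1+f_3)}$, we obtain $D(f)\ge\int(f_3-f_1)_+\,d\fm$.

Let $\cK=\{\delta\le\omega\le1/\delta\}$ and $\cK'=\{\delta/2\le\omega\le1/\delta\}$. On $\cK$ we have $\sC\one_{\cK'}\ge c_\delta>0$. The set $E_\tau=\{f^k>\tau\}$ has measure at most $M/\tau$, and
\[
2\,\fm\{f_3^k>\tau\ge f_1^k\}\ge c_\delta|E_\tau\cap\cK|-\int_{E_\tau\cap\cK}\sC\one_{E_\tau\cap\cK'}\,dp .
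\]
The $L^2$-normalized indicators of sets of vanishing measure tend weakly to zero. So by Lemma \ref{compact} the last integral is $o(1)|E_\tau|$ as $\tau\to\infty$, uniformly in $k$. Integrating over $\tau\ge\tau_0$ gives
\[
c_\delta\int_\cK(f^k-\tau_0)_+\,dp\le2D(f^k)+o(1)M\qquad\text{as }\tau_0\to\infty .
\]
Hence $f^k\to f^\infty$ in $L^1(\cK)$.

\emph{Step 3: the momentum.} We have $\int_{|p|\le\delta}|p|f^k\le\delta M$ and $\int_{|p|\ge R}|p|f^k\le\cE(f_0)/R$. Therefore $\cP(f^\infty)=\cP(f_0)$, which contradicts \eqref{super}. A global solution of \eqref{system} with $\inf n_c>0$ would give, after the change of time, a global solution of \eqref{eq} with mass at most $n_0+\int f_0$. So there is none.

\emph{Step 4: the threshold.} By convexity, the spherical means of $f_{\beta,u}$ increase with $|u|$. So $\cE(f_{\beta,u})\le E$ implies $\beta\ge\beta_0(E)>0$. The mass of $f_{\beta,u}$ is then at most the mass $N_0$ of $f_{\beta_0,e}$, where $|e|=1$. This is finite, because near the origin the spherical means of $f_{\beta_0,e}$ are $O(|p|^{-1}\log(1/|p|))$. For $f=f_{\beta,u}$ we get
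\[
|\cP(f)|\le\delta N_0+C_\delta\int(\omega-|p|)f\,dp\le\delta N_0+C_\delta\big(E-|\cP(f)|\big).
\]
Choosing $\delta N_0<E$ shows that $\cP_c(E)<E$. The open conditions $\cE(f_0)<E$ and $|\cP(f_0)|>\cP_c(E)$ imply \eqref{super}. Since $\omega(p)/|p|\to1$ as $p\to0$, they are met by a narrow smooth bump, centered at a small nonzero momentum, with energy slightly less than $E$.
\end{proof}

\end{document}
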